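\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{\boldmath Sharp Lower Bounds on Rescattering in
Charmless $B$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Large rescattering phases in charmless $B$ decays have been inferred
from fits with a few SU(3) parameters. We replace these fits by bounds
that hold for any number of channels. We find the exact set of values to
which a unitary, symmetric ${\cal S}^{1/2}$ with eigenphase spread
$\Delta$ can take a real source amplitude, and apply it to the $b\to u$
part of $B\to\pi\pi$. For a standard factorized source, the smallest
spread that reproduces the measured isospin ratio is $(80\pm12)^\circ$,
allowing any SU(3) breaking in the rescattering and any charming penguin.
The bound is $(43\pm8)^\circ$ if $a_2$ is left free between 0 and 0.75,
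and $(31\pm6)^\circ$ for quasi-elastic rescattering with no factorization
input. A companion bound covers direct feed from inelastic channels, and
weakens only as the fourth root of their total rate.
\end{abstract}

\maketitle

\section{Introduction}

In 2002, Chua, Hou and Yang (CHY)~\cite{CHY}, building on
Ref.~\cite{HY}, let factorized $B\to PP$ amplitudes ($P$ is a light
pseudoscalar) rescatter through an SU(3) symmetric matrix. Their fit gave
$\delta\equiv\delta_{\bf 27}-\delta_{\bf 8}\sim65^\circ$ and
$\sigma\equiv\delta_{\bf 27}-\delta_{\bf 1}\sim90^\circ$--$100^\circ$.
Related fits added $D\overline D$ states~\cite{Smith}, or inelastic and
SU(3) breaking terms~\cite{ZL}. The most complete versions are those of
Chua~\cite{Chua08,Chua18}, which include the $\eta_1$, $B_s$ decays and
QCD factorization amplitudes. In each case the size of the final state
interaction (FSI) is fitted within a chosen family of matrices. This
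leaves open whether a more general matrix could do as well with small
phases.

Much less is known about the general case. Inelastic channels do not
decouple at the $B$ mass~\cite{DGPS}. They have been treated
statistically~\cite{SW}, or through unitarity relations that limit the
phase of a single amplitude~\cite{Luk}. Suzuki~\cite{Suzuki} solved the
two-channel problem exactly, but needed approximations to go further.
Recent global fits~\cite{global} absorb all strong phases into free
complex amplitudes, so they do not constrain the scattering matrix. Exact
SU(3) is also in tension with the data~\cite{anom}, which is a reason to
avoid it.

The $\pi\pi$ data, collected in Table~\ref{tab:data}, are now good enough
to be used with isospin alone. We write
\begin{equation}
A^{\pi\pi}_{\rm CP}(t)=A_{\pi\pi}\cos(\Delta m_Bt)
+S_{\pi\pi}\sin(\Delta m_Bt)
\end{equation}
for the $\overline B{}^0$ minus $B^0$ asymmetry in the $\pi^+\pi^-$ mode,
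and $A_{00}$ for the direct asymmetry in the $\pi^0\pi^0$ mode.

In this paper we ask for the {\it least} rescattering that can turn a
given source amplitude into the measured one. We solve this problem in
closed form for any number of channels, and construct the matrices that
attain the minimum. The resulting bounds apply to all unitary, time
reversal invariant FSI models at once.

\begin{table}[b]
\caption{Inputs. The $\pi^0\pi^0$ and semileptonic entries are our
weighted averages of the cited results, with the errors of
${\cal B}_{00}$ and $|V_{ub}|f_+(0)$ scaled by 1.3. We also use
$\tau_{B^0}=1.517$~ps, $\tau_{B^+}/\tau_{B^0}=1.076$,
$f_\pi=130.2$~MeV and $|V_{ud}|=0.974$. \label{tab:data}}
\begin{ruledtabular}
\begin{tabular}{lrc}
Quantity & Value & Ref.\\
\hline
${\cal B}_{+-}\times10^6$ & $5.37\pm0.20$ & \cite{PDG}\\
${\cal B}_{-0}\times10^6$ & $5.31\pm0.26$ & \cite{PDG}\\
${\cal B}_{00}\times10^6$ & $1.46\pm0.19$ & \cite{pi0}\\
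$A_{\pi\pi}$ & $0.314\pm0.030$ & \cite{PDG}\\
$S_{\pi\pi}$ & $-0.670\pm0.030$ & \cite{PDG}\\
$A_{00}$ & $0.20\pm0.17$ & \cite{pi0,S00}\\
$\phi_1$ & $(22.6\pm0.5)^\circ$ & \cite{HFLAV}\\
$\phi_3$ & $(66.4\pm3.0)^\circ$ & \cite{HFLAV}\\
$|V_{ub}|f_+(0)\times10^4$ & $9.0\pm0.3$ & \cite{SL}\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Formalism}

We split each $\overline B$ amplitude and its $CP$ conjugate into
$V_{ub}V_{ud}^*$ and $V_{cb}V_{cd}^*$ parts,
\begin{equation}
\overline{\cal A}_i=\kappa\,(b_ie^{-i\phi_3}+c_i),\quad
{\cal A}_i=\kappa\,(b_ie^{i\phi_3}+c_i).
\label{eq:split}
\end{equation}
Squared amplitudes are branching ratios at the $B^0$ lifetime, and
\begin{equation}
\kappa^2=\frac{\tau_{B^0}G_F^2m_B^3}{32\pi}
\,|V_{ud}f_\pi V_{ub}f_+(0)|^2=5.98\times10^{-6}.
\end{equation}
The $b\to c\bar cd$ tree operators, and hence charming penguins, enter
only the $c_i$. All our bounds concern the vector $\bm b$.

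Unitarity and time reversal give $\bm b={\cal S}\bm b^*$, where the
strong scattering matrix ${\cal S}$ is symmetric~\cite{Suzuki}. Let $U$
be a symmetric unitary root of ${\cal S}$. Since $U^*=U^{-1}$, the vector
$\bm f=U^{-1}\bm b$ is real, and we have the usual master formula
\begin{equation}
\bm b=U\bm f .
\label{eq:master}
\end{equation}
FSI models identify the source $\bm f$ with the factorized amplitudes.
Quasi-elastic models also restrict $U$ to $PP$ states, where it describes
a residual rescattering. We use only that $U$ is unitary and symmetric.

The real and imaginary parts of such a matrix are symmetric and commute,
so it has a real orthonormal eigenbasis. We define the {\it spread}
$\Delta\equiv2h$ as the length of the shortest arc that contains its
eigenvalues. The CHY fits have
$\Delta=\sigma\sim90^\circ$--$100^\circ$. We may assume $\Delta\le\pi$,
since our lower bounds are otherwise trivial. After removing an overall
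phase, $U=e^{i\Phi}$, where $\Phi$ is real and symmetric with eigenvalues
$\varphi_k\in[-h,h]$. The convex hull of the arc is
\begin{equation}
K=\{\zeta:\ |\zeta|\le1,\ \re\zeta\ge\cos h\}.
\end{equation}

Let the real unit vector $\bm e$ describe an observed channel, and put
\begin{equation}
f=\bm e\cdot\bm f,\quad N=|\bm f|,\quad
p=\frac{N+f}{2},\quad q=\frac{N-f}{2}.
\label{eq:pq}
\end{equation}
Our basic result is that {\it the amplitude $b=\bm e\cdot U\bm f$ always
has the form}
\begin{equation}
b=p\,\zeta_1-q\,\zeta_2,\qquad \zeta_1,\zeta_2\in K,
\label{eq:set}
\end{equation}
{\it and every such value is attained once there are four channels.}
(The analogous set for complex vectors is known as the $q$-numerical
range~\cite{Tsing}. Here time reversal restricts us to real vectors.)

To prove this, use the eigenbasis to write
$b=\sum_kw_ke^{i\varphi_k}$ with real $w_k=e_kf_k$. Then $\sum w_k=f$,
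and $\sum|w_k|\le N$ by the Schwarz inequality. The positive weights
therefore sum to $p-d$ and the negative ones to $-(q-d)$, with the same
$d\ge0$. Adding weights $+d$ and $-d$ at $\varphi=0$ does not change $b$,
and gives Eq.~(\ref{eq:set}) because $K$ is convex. For a continuum of
channels the sums become spectral integrals.

Conversely, each $\zeta_j\in K$ can be written as
$\lambda_je^{i\alpha_j}+(1-\lambda_j)e^{-i\alpha_j}$, with
$\cos\alpha_j=\re\zeta_j$, $0\le\alpha_j\le h$ and $0\le\lambda_j\le1$.
Take the four eigenphases $\pm\alpha_1$, $\pm\alpha_2$ with weights
\begin{equation}
w_k=p\lambda_1,\ \ p(1-\lambda_1),\ \ -q\lambda_2,\ \ -q(1-\lambda_2),
\nonumber
\end{equation}
and set $e_k=\sqrt{|w_k|/N}$, $f_k=Ne_k\,{\rm sgn}\,w_k$. These two
vectors have norms 1 and $N$ and scalar product $f$. An orthogonal
transformation thus maps them to the given $\bm e$ and $\bm f$, and it
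maps the diagonal matrix of phases to the required $U$. This completes
the proof.

Equation~(\ref{eq:set}) gives $\re b\ge p\cos h-q$, with equality and
real $b$ for $\zeta_1=\cos h$, $\zeta_2=1$. Hence, for $|b|\le f$,
\begin{equation}
\sin^2\frac{\Delta}{4}\ \ge\ \frac{f-|b|}{f+N},
\label{eq:main}
\end{equation}
and {\it no better bound in terms of $f$, $|b|$ and $N$ exists}. The
inelastic channels enter only through $N$. Since $N^2$ is a total rate,
the bound on $\Delta$ falls as the fourth root of that rate. The reason
is that, to first order in $\Phi$, the feed from other channels is
$90^\circ$ out of phase with $f$ and cannot reduce $|b|$.

Short distance phases can be included by replacing $\bm f$ with
$\bm f+i\bm g$, where $\bm g$ is real. This adds
$-\bm e\cdot\sin\Phi\,\bm g$ to $\re b$, so that
\begin{equation}
|b|\ge p\cos h-q-|\bm g|\sin h .
\label{eq:complex}
\end{equation}
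We do not claim that this extension is sharp.

We now impose isospin. Write
\begin{equation}
b_{+-}=\frac{t_0+t_2}{3},\quad
b_{00}=\frac{t_0-2t_2}{3\sqrt2},\quad
b_{-0}=\frac{t_2}{\sqrt2},
\end{equation}
so that $t_0/\sqrt6$ and $t_2/\sqrt3$ are the $\overline B{}^0$
amplitudes into the normalized $I=0,2$ pion pairs. Let $t_I^f$ be their
source values. Let $n_0/\sqrt6$ and $n_2/\sqrt3$ be the norms of the
entire $I=0$ and $I=2$ parts of $\bm f$. We apply Eq.~(\ref{eq:set}) in
each sector and add, using $\alpha K+\beta K=(\alpha+\beta)K$ for
$\alpha,\beta\ge0$. Equations~(\ref{eq:main}) and (\ref{eq:complex}) then
hold for $\pi^+\pi^-$ with the smaller value
\begin{equation}
N=(n_0+n_2)/3 .
\label{eq:Neff}
\end{equation}

The measurable ratio $z\equiv t_0/t_2=x+iy$ gives bounds that do not
depend on $\kappa$. Suppose that $\pi\pi$ is the only $I=2$ state in the
source, as for any $PP$ source. The matrix $U$ may still lead to any
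other state. Choose $t_2^f>0$, and define $t=t_0^f/t_2^f$,
$n=n_0/t_2^f$, $\hat p=(n+t)/2$ and $\hat q=(n-t)/2$. By
Eq.~(\ref{eq:set}), $r\equiv t_2/t_2^f$ lies in $K$ and
\begin{equation}
z\,r=\hat p\,\zeta_1-\hat q\,\zeta_2 .
\label{eq:ratio}
\end{equation}
We draw three consequences, taking $x,y>0$ as in the data.

The imaginary part of the left side is at least $y\cos h-x\sin h$, and
that of the right side is at most $n\sin h$. Thus
\begin{equation}
\tan\frac{\Delta}{2}\ \ge\ \frac{y}{n+x}.
\label{eq:phase}
\end{equation}
This is sharp when $n\ge|z|$ is known and $t$ is free. At equality, take
$r=\zeta_2=\zeta_1^*=e^{-ih}$ and $t=\re(ze^{-ih})/\cos h$. Then
Eq.~(\ref{eq:ratio}) holds, and $|z|^2=t^2\cos^2h+n^2\sin^2h$ shows that
$|t|\le n$, as needed.

Adding $r$ to both sides of Eq.~(\ref{eq:ratio}) and taking real parts
gives $|1+z|\ge(1+\hat p)\cos h-\hat q$, or
\begin{equation}
\sin^2\frac{\Delta}{4}\ \ge\ \frac{1+t-|1+z|}{2+t+n}.
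\label{eq:mod}
\end{equation}

When both $t$ and $n$ are known, let $\theta=\arg z$ and
\begin{equation}
h_*=\arctan\frac{\hat p-x}{y}-\arcsin\frac{\hat q}{|\hat p-z|}.
\label{eq:exact}
\end{equation}
{\it If $0\le h_*\le\theta$ and $|z|\sin(\theta-h_*)\le\hat p\sin h_*$,
the smallest spread that reproduces $z$ is exactly $2h_*$.} For
necessity it suffices to consider $h<\theta$. Then $\re(zr)$ is largest
at $r=e^{-ih}$, so Eq.~(\ref{eq:ratio}) requires
\begin{equation}
(\hat p-x)\cos h-y\sin h\le\hat q ,
\nonumber
\end{equation}
which is $h\ge h_*$. At $h=h_*$, choose $r=e^{-ih}$, $\zeta_2=1$ and
$\zeta_1=(zr+\hat q)/\hat p$. Then $\re\zeta_1=\cos h$ and
$|\im\zeta_1|\le\sin h$, so $\zeta_1\in K$. This solution has the
eigenphases $0,\pm h_*$ for $I=0$ and $-h_*$ for $I=2$. It can be
realized with $PP$ states alone, which have five $I=0$ channels.

Finally, we specify the factorized source. Let $a_1$ and $a_2$ be the
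color-allowed and color-suppressed coefficients, and $a_P$ the
$V_{ub}V_{ud}^*$ part of the penguin. The amplitudes are $a_1+a_P$ for
$\pi^+\pi^-$, $(a_P-a_2)/\sqrt2$ for $\pi^0\pi^0$, $\xi a_P$ for
$K^0\overline K{}^0$, and $\xi(a_2+a_P)/\sqrt2$ for $\eta_q\eta_q$,
where $\eta_q=(u\bar u+d\bar d)/\sqrt2$. Therefore
\begin{align}
t_2^f&=n_2=a_1+a_2,\qquad t_0^f=2a_1-a_2+3a_P,\nonumber\\
n_0^2&=(t_0^f)^2+3\xi^2\left[(a_2+a_P)^2+a_P^2\right].
\label{eq:source}
\end{align}
The factor $\xi$ allows for SU(3) breaking in form factors and decay
constants. A larger $n_0$ only weakens the bounds, so we take the
generous value $\xi=1.5$. Our {\it benchmark} is $a_1=1.00$ and
$a_2=0.24$, the real parts of the NNLO values~\cite{BHL}, with a typical
$a_P=-0.09$~\cite{fact}. It gives $t_2^f=1.24$, $t_0^f=1.49$,
$n_0=1.558$, and $f=0.91$ for $\pi^+\pi^-$.

\section{Results}

We first extract $b_{+-}$ and $z$. This step is the standard isospin
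analysis~\cite{GL} with semileptonic normalization~\cite{LR,BHL}, and a
large phase between the tree amplitudes has been noted
before~\cite{phase}. All numbers follow from the displayed formulas and
Table~\ref{tab:data}, with no fit. Errors are experimental only. They are
propagated linearly, treating the inputs as uncorrelated.

For $\pi^+\pi^-$, with $D=\pm(1-A_{\pi\pi}^2-S_{\pi\pi}^2)^{1/2}$,
\begin{equation}
\frac{\overline{\cal A}_{+-}{\cal A}_{+-}^*}{{\cal B}_{+-}}
=e^{2i\phi_1}(D+iS_{\pi\pi})\equiv X+iY .
\end{equation}
For $D<0$ we have $X=0.001$ and $Y=-0.949$. The unknown $c_{+-}$ cancels
in ${\cal A}-\overline{\cal A}=2i\kappa b\sin\phi_3$, so
\begin{equation}
|b_{+-}|=\frac{\sqrt{{\cal B}_{+-}(1-X)/2}}{\kappa\sin\phi_3}
=0.731\pm0.037 .
\label{eq:b}
\end{equation}
The choice $D>0$ would give a smaller $|b_{+-}|$ and a stronger bound.

The $I=2$ part of $c_i$ is an electroweak penguin, which isospin relates
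to $t_2$ when $C_{7,8}$ are neglected~\cite{EWP}. It replaces
$e^{i\phi_3}$ by $e^{i\phi_3}+0.035=1.015\,e^{i\phi'}$, with
$\phi'=64.6^\circ$. With
$L^2\equiv2{\cal B}_{-0}\tau_{B^0}/\tau_{B^+}=9.87\times10^{-6}$, we find
$|t_2|=L/(1.015\,\kappa)=1.27\pm0.05$. Thus $t_2$ agrees with the
benchmark, while $b_{+-}$ falls 20\% short.

The phase $\bar\omega$ of $\overline{\cal A}_{+-}$ relative to
$\overline{\cal A}_{-0}$ follows from the isospin triangle,
\begin{align}
\cos\bar\omega&=\frac{L^2+{\cal B}_{+-}(1+A_{\pi\pi})
-2{\cal B}_{00}(1+A_{00})}{2L\sqrt{{\cal B}_{+-}(1+A_{\pi\pi})}}
\nonumber\\
&=0.804\pm0.042 .
\end{align}
The same angle in the conjugate triangle is
$\bar\omega-2\phi'-\arg(X+iY)$, which predicts the $B^0\to\pi^0\pi^0$
rate. In units of $10^{-6}$, the prediction is 0.8, 5.3, 7.1 or 12.6 for
the signs $(D,\bar\omega)=(-,+)$, $(-,-)$, $(+,+)$ or $(+,-)$, with
errors below about 1. The measured value
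${\cal B}_{00}(1-A_{00})=1.17\pm0.29$ selects the first, so
$\bar\omega=36.5^\circ$. The phase of $b_{+-}/t_2$ is then
\begin{equation}
\omega=\bar\omega-\phi'+\arg[-Y+i(1+A_{\pi\pi}-X)],
\end{equation}
which is $(26\pm5)^\circ$. Since $1+z=3b_{+-}/t_2=1.731\,e^{i\omega}$,
\begin{equation}
z=(0.56\pm0.07)+i\,(0.76\pm0.16).
\label{eq:z}
\end{equation}
The linear error overstates the significance of $y\ne0$. A real $z$ would
need $\cos\bar\omega\simeq0.98$, which is about four standard deviations
away.

One measure of rescattering needs no hypothesis on $\bm f$ or $U$. Let
$\bm v=(t_0/\sqrt6,\,t_2/\sqrt3)$ be the $\pi\pi$ part of $\bm b$. The
exact relation $\bm b={\cal S}\bm b^*$ reads
$\bm v=\eta\,\bm v^*+\bm R$. Here $\eta$ is any common elastic factor,
and $\bm R$ contains the charge exchange and inelastic terms. Minimizing
over complex $\eta$ gives
\begin{equation}
\frac{|\bm R|}{|\bm v|}\ge
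\sqrt{1-\frac{|\bm v\cdot\bm v|^2}{|\bm v|^4}}
=\frac{2\sqrt2\,y}{2+|z|^2}=0.74\pm0.10 ,
\label{eq:rho}
\end{equation}
where the dot product has no complex conjugation. The rescattering terms
are thus comparable to the amplitude itself. Table~\ref{tab:bounds} shows
what the data require of the eigenphases, and we go through its rows in
turn.

\begin{table*}[t]
\caption{Lower bounds on the eigenphase spread $\Delta$ of
${\cal S}^{1/2}$. ``Any'' means unitary, symmetric and isospin invariant,
on any number of channels. Row (c) is the exact minimum for the measured
$z$. Rows (a)--(c) do not use the semileptonic normalization, and rows
(d)--(g) use no $\pi^0$ data. \label{tab:bounds}}
\begin{ruledtabular}
\begin{tabular}{cllcr}
 & Source & Rescattering & Equation & Bound\\
\hline
(a) & arbitrary real amplitudes & among $PP$ states
    & (\ref{eq:phase}) & $(31\pm6)^\circ$\\
(b) & $PP$, with $0\le a_2\le0.75$ & any
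    & (\ref{eq:phase}), (\ref{eq:mod}) & $(43\pm8)^\circ$\\
(c) & $PP$, benchmark & any
    & (\ref{eq:exact}) & $(80\pm12)^\circ$\\
\hline
(d) & $PP$, benchmark & any
    & (\ref{eq:main}) & $(73\pm8)^\circ$\\
(e) & $PP$, benchmark, plus an imaginary part $|\bm g|\le0.15$ & any
    & (\ref{eq:complex}) & $(56\pm8)^\circ$\\
(f) & $f=0.91$, any other channels, $\kappa^2N^2\le5\times10^{-5}$ & any
    & (\ref{eq:main}) & $(50\pm5)^\circ$\\
(g) & $f=0.91$, any other channels, $\kappa^2N^2\le10^{-2}$ & any
    & (\ref{eq:main}) & $(15\pm2)^\circ$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

In row (a), $U$ acts within the $PP$ states and the real source is
unknown. Unitarity gives $|t_2|=t_2^f$ and preserves the $I=0$ norm. By
Eq.~(\ref{eq:split}), every mode obeys
$\kappa^2\sin^2\!\phi_3\,|b_i|^2
=|{\cal A}_i-\overline{\cal A}_i|^2/4\le{\cal B}_i$. Hence
\begin{equation}
n^2\le|z|^2+\frac{6W}{\kappa^2\sin^2\!\phi_3\,|t_2|^2},
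\end{equation}
where $W$ is the summed rate of $K^+K^-$, $K^0\overline K{}^0$,
$\eta\eta$, $\eta\eta'$ and $\eta'\eta'$. In units of $10^{-6}$ these
rates are 0.08, 1.21, $<1.0$, $<1.2$ and $<1.7$, with limits at 90\%
CL~\cite{PDG}. Taking $W\le5.2\times10^{-6}$ gives $n\le2.18$, and
Eq.~(\ref{eq:phase}) gives $\Delta\ge31^\circ$. {\it Neither
factorization nor SU(3) has been used.}

Row (b) addresses $a_2$, the least certain coefficient. We assume only
that $t\ge0$ and $n^2\le t^2+1$. By Eq.~(\ref{eq:source}), this covers
$0\le a_2\le0.75$ at the benchmark $a_1$ and $a_P$. If $t\le0.88$, then
$n\le1.333$ and Eq.~(\ref{eq:phase}) gives $\tan(\Delta/2)\ge0.40$. If
$t\ge0.88$, Eq.~(\ref{eq:mod}) gives
\begin{equation}
\sin^2\frac{\Delta}{4}\ge\frac{t-0.731}{2+t+\sqrt{t^2+1}}\ge0.035 .
\end{equation}
The last step holds because the fraction increases with $t$: the
logarithmic derivative of its denominator is at most $1/(1+t)$. In both
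cases $\Delta\ge43^\circ$. A large real $a_2$ can remove the $\pi^+\pi^-$
deficit, but it cannot supply the phase.

For row (c), the benchmark has $\hat p=1.229$ and $\hat q=0.027$, so
$h_*=40.0^\circ$. The conditions below Eq.~(\ref{eq:exact}) hold, since
$\theta=54^\circ$ and $0.22<0.79$. Thus $80^\circ$ is the true minimum.
The published spreads, $90^\circ$--$100^\circ$~\cite{CHY} and
$89^\circ$~\cite{Chua08}, came from somewhat different sources and
assumptions, but lie close to it. {\it Their large size is not an
artifact of SU(3) or of the small number of FSI parameters.}

The remaining rows use only Eq.~(\ref{eq:b}). Row (d) has $N=0.933$ from
Eq.~(\ref{eq:Neff}). In row (e), the allowance $|\bm g|\le0.15$ covers
the perturbative phases, since
$\im(a_1,a_2,a_P)=(0.01,-0.08,-0.03)$ gives $|\bm g|=0.13$. Row (f),
with $N=2.9$, admits direct feed from other channels with arbitrary
signs, at a total weight well above the $\rho^+\rho^-$ rate of
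$2.8\times10^{-5}$~\cite{PDG}. Row (g), with $N=41$, admits more than the
whole $b\to u\bar ud$ rate, which is roughly 0.7\%. It involves {\it no
truncation of Eq.~(\ref{eq:master})} and no assumed cancellation among
inelastic channels.

\section{Discussion and Conclusion}

We add four comments.
First, Eq.~(\ref{eq:z}) also tests the sign of the SU(3) phases. In the
$I=0$ basis $(\pi\pi,K\overline K,\eta_8\eta_8)$, the singlet is
$(\sqrt3,2,1)/\sqrt8$ and the ${\bf 27}$ is
$(1,-\sqrt{12},\sqrt{27})/\sqrt{40}$. For $\xi=1$ the source is
$(t_0^f/\sqrt6,\ a_P/\sqrt2,\ (a_2+a_P)/\sqrt{18})$. Projecting it, we
find that the CHY model has
\begin{align}
z=\frac1{20}&+\frac{6a_1-4a_2+5a_P}{5(a_1+a_2)}\,e^{-i\delta}
\nonumber\\
&+\frac{3a_1-a_2+8a_P}{4(a_1+a_2)}\,e^{-i\sigma}.
\end{align}
The two weights are 0.74 and 0.41 at the benchmark. The phases
$(\delta,\sigma)=(67^\circ,90^\circ)$ give $y=-1.1$, against the measured
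$+0.76\pm0.16$. Present data therefore support the size of the CHY phases
but not their sign. The reversed sign already appears in the fit of
Ref.~\cite{Chua08}.

Second, CHY left open how their effective phases relate to actual $PP$
scattering. Suppose $U=e^{i\Phi}$ is the principal root of the full
${\cal S}$, with no phase removed, so that $0\le\cos\Phi\le1$. Let
$s=\bm e\cdot{\cal S}\bm e$ be the $S$-wave elastic element, and let
brackets denote averages in the state $\bm e$. Then
$m\equiv\langle\cos\Phi\rangle\ge
u\equiv\langle\cos^2\Phi\rangle=(1+\re s)/2$. Splitting $\bm f$ along and
across $\bm e$ gives $\re b\ge fm-\sqrt{(N^2-f^2)(u-m^2)}$. For $f>0$
this increases with $m$, so
\begin{equation}
|b|\ge fu-\sqrt{(N^2-f^2)\,u(1-u)} .
\end{equation}
The benchmark has $N^2=n_0^2/6+n_2^2/3=0.917$, and requires
$\re s\le0.80\pm0.06$ for $\pi^+\pi^-$. The Regge estimate
$s=0.44\pm0.07$~\cite{Suzuki} satisfies this. It also implies
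$\Delta\ge\arccos|s|\simeq64^\circ$ for the full matrix, consistent with
rows (f) and (g), which use no scattering input.

The $I=2$ channel is more restrictive. If $\pi\pi$ is its only source,
then for a suitable phase $\alpha$,
\begin{equation}
|t_2/t_2^f|^2=\langle\cos(\Phi-\alpha)\rangle^2\le\tfrac12(1+|s|).
\end{equation}
The Regge value would require $a_1+a_2\ge1.49\pm0.07$. If that estimate
is right, then either $a_2\gtrsim0.5$, as allowed in row (b), or the
inelastic feed does not cancel. In the second case rows (c)--(e) apply to
the residual matrix of Refs.~\cite{Chua08,Chua18}, and rows (f) and (g)
to the full one.

Third, the inequalities are exact, but each number is conditional on its
row of Table~\ref{tab:bounds}. That $\bm f$ equals the factorized
amplitude is a hypothesis of the FSI approach, which we have not derived
from QCD. The theory error is not in the table. For example, $a_P=-0.15$
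lowers row (d) to $61^\circ$. We have neglected isospin breaking. Our
extremal matrices reproduce the $b\to u$ part of the $\pi\pi$ data used
in each bound, and other modes may raise the minimum.

Finally, fits with a free complex $a_2$~\cite{global} describe the data
with no explicit FSI. This does not conflict with our bounds, because
those fits put the phase of $z$ into the source. Equation~(\ref{eq:rho})
applies to them unchanged.

To summarize, we have found all the values that a decay amplitude can
take under rescattering with a given eigenphase spread, for any number of
channels. This turns the fitted indication of large rescattering into
lower bounds that no enlargement of the unitary FSI matrix can evade. A
standard factorized source needs a spread of $(80\pm12)^\circ$, and
quasi-elastic rescattering needs at least $(31\pm6)^\circ$ for any real
source. The largest errors come from $\phi_3$ and the $\pi^0\pi^0$ mode.
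Better limits on $B^0\to\eta^{(\prime)}\eta^{(\prime)}$ would directly
raise the second bound.

\end{document}
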